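\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bs}{\blacksquare}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\han}{h\text{-}\mathrm{an}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\RHom}{\underline{\mathrm{RHom}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Analytic representations in mixed characteristic\\ via a resolution of the diagonal}
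\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Porat showed that the solid $h$-analytic representations of a compact $p$-adic Lie group $G$, with mixed characteristic coefficients and a possibly semilinear action, are the modules over a distribution algebra. He also showed that their derived category embeds fully faithfully into that of continuous representations.

We give a short proof of this theorem and of the accompanying comparisons of cohomology. By the Artin--Rees argument, a free bimodule resolution of $\ZZ_p[[G]]$ has a contraction which lowers the filtration by a bounded amount in each degree. Such a contraction extends to distributions, whether or not $G$ acts on the coefficients. No flatness theorem, explicit resolution or reduction to the linear case is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

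The subject of this article is the main theorem of Porat's paper \cite{Po25}. We begin with an example which displays our method of proof, and give the statements in \S\ref{subsec:main}.

\subsection{Motivation from an example}

Let $G=\ZZ_p$, so that $\ZZ_p[[G]]=\ZZ_p[[T]]$. Let $B$ be a Banach ring such as $\QQ_p$ or $\FF_p((X))$. The analytic distributions of a given radius are the series $\sum b_nT^n$ with $b_n\in B$ and $\val(b_n)+sn$ bounded below, for a fixed $s>0$. Consider the resolution of the diagonal
$$0\to\ZZ_p[[T_1,T_2]]\xrightarrow{\ \cdot u\ }\ZZ_p[[T_1,T_2]]\to\ZZ_p[[T]]\to0,\qquad u=\frac{1+T_1}{1+T_2}-1.$$
It is contracted by the operators
$$f(T)\mapsto f(T_2),\qquad f(T_1,T_2)\mapsto(1+T_2)\frac{f(T_1,T_2)-f(T_2,T_2)}{T_1-T_2}.$$
These have integer coefficients and lower degrees by at most one. The sequence therefore stays exact for series with coefficients in $B$ and the above growth condition. An action of $G$ on $B$ changes nothing: coefficients stand on the left and $u$ multiplies on the right, so no group element is moved past a scalar.

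For general $G$ we have no such formulas. All that matters, however, is that the loss of degree is bounded, and this follows from noetherianity.

\subsection{The main results}\label{subsec:main}

Let $G$ be a compact $p$-adic Lie group acting locally analytically, for instance trivially, on a Banach ring $B$ of slope $\ge1$ and residually of finite type. These are the hypotheses of \cite{Po25}, and we spell them out in \S\ref{subsec:notation}. Fix a real number\footnote{For $(p,h)=(2,0)$ the twisted distributions need not form a ring. This endpoint is treated in Remark \ref{rem:endpoint} and excluded until then.} $h\ge0$, and let
$$\Lambda=B_\bs[G]'\ \subset\ \DD=\DD_{\han}(G,B)'$$
be the twisted Iwasawa algebra and the twisted algebra of $h$-analytic distributions (\S\ref{subsec:twisted}). Write $D(\Lambda)$ and $D(\DD)$ for the derived categories of solid modules. For a solid $\Lambda$-module $V$ and a complex $C\in D(\Lambda)$, put
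$$V_{\han}=\Hom_\Lambda(\DD,V),\qquad C_{\han}=\RHom_\Lambda(\DD,C),\qquad C^{\la}=\varinjlim_h C_{\han}.$$
One calls $V$, or $C$, \emph{$h$-analytic} if evaluation at $1$ is an isomorphism $V_{\han}\to V$, or $C_{\han}\to C$.

\begin{theorem}[{\cite[Theorems 1.4 and 1.9]{Po25}}]\label{thm:main}
1. The restriction functor $D(\DD)\to D(\Lambda)$ is fully faithful, and so is restriction of solid modules. In particular $\DD\otimes^L_\Lambda\DD=\DD$.

2. A solid $\Lambda$-module is $h$-analytic if and only if it is the restriction of a solid $\DD$-module.

3. For $C\in D(\Lambda)$ the following are equivalent: $C$ is $h$-analytic; $C$ lies in the essential image of $D(\DD)$; every $H^n(C)$ is $h$-analytic.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.5, 1.8 and 1.9]{Po25}}]\label{thm:cohomology}
For $C\in D(\Lambda)$,
$$\RHom_\Lambda(B,C)=\RHom_\Lambda(B,C_{\han})=\RHom_\Lambda(B,C^\la).$$
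If $C$ is $h$-analytic, these are also equal to $\RHom_\DD(B,C)$.
\end{theorem}

We deduce both theorems from one formula, whose right hand side does not mention the ring $R$.

\begin{theorem}\label{thm:formula}
Let $R$ be $\Lambda$ or $\DD$. For $M,V\in D(R)$, the natural map
$$\RHom_R(M,V)\to\RG(G,\RHom_B(M,V))$$
is an isomorphism.
\end{theorem}

\subsection{Relation to earlier work}

The algebraic theory of distribution algebras is due to Schneider and Teitelbaum \cite{ST03}, and the solid theory over $p$-adic fields to Rodrigues Jacinto and Rodr\'iguez Camargo \cite{RJRC22}. Since \cite{Po25}, Hauck \cite{Ha26} has described linear locally analytic representations in mixed characteristic by stacks, and semilinear ones in characteristic zero have been studied in \cite[\S5]{ALRS26}.

The most direct earlier proof of Theorem \ref{thm:main} known to us is Porat's \cite[\S4.4, \S6]{Po25}. It has four steps.
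\begin{enumerate}
\item Estimate Lazard's explicit homotopy on the Lazard--Serre resolution, and extend it to distributions.
\item Prove idempotency in the linear case by a Hopf algebra argument from \cite{RJRC22}, which uses that $B$ is central.
\item Transfer the degree zero statement to the semilinear case, by means of an integral refinement, a completeness argument and a comparison of graded modules.
\item Prove that $\DD$ is flat over $\Lambda$, to handle the higher degrees.
\end{enumerate}
We carry out the first step on $G\times G^{\op}$, where an arbitrary resolution and the Artin--Rees argument suffice. The other three steps are then replaced by the identity \eqref{eq:equivariance}, which is checked on group elements.

Several of our ingredients are old. Extending a contraction by continuity to distribution algebras is the idea of Kohlhaase \cite{Ko11}, building on Lazard \cite{La65}, and it is used in \cite{RJRC22,Po25}. Testing idempotency on a bimodule resolution goes back to Taylor \cite{Ta72}; see also \cite{Pi03}. Inducing such a resolution from one of the trivial module is in \cite[Chapter X]{CE56}. The valuations $w_t$ below are those of \cite{ST03}, and of \cite{JN19} over Tate rings. What we add is the observation that, in this combination, they prove the semilinear theorem directly. From \cite{Po25} we take only definitions; the facts we assume are listed in \S\ref{sec:reminders}.

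\subsection{Structure of the article}

After the reminders of \S\ref{sec:reminders}, we construct in \S\ref{sec:distributions} the rings and categories which occur in the statements. The theorems are proved in \S\ref{sec:structural}.

\subsection{Notation and conventions}\label{subsec:notation}

1. $(B,B^+)$ is a complete Tate Huber pair over $\ZZ_p$, with a topologically nilpotent unit $\varpi$ such that $B^+$ is $\varpi$-adically complete. We put $\val(b)=\sup\{k\in\ZZ:b\in\varpi^kB^+\}$. We assume that $p\in\varpi B^+$ (slope $\ge1$) and that $B^+/\varpi$ is a finitely generated ring (residually of finite type).

2. $G$ acts continuously on $B$ by ring automorphisms preserving $\val$. We fix an open normal\footnote{Normality is implicit in \cite[\S4.5]{Po25}, where the distributions on $G_0$ are induced up to a ring of distributions on $G$.} uniform subgroup $G_0$ such that
\begin{equation}\label{eq:action}
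\val(g(b)-b)\ge\val(b)+1\qquad(g\in G_0,\ b\in B).
\end{equation}
It is equivalent to ask this for $b\in B^+$ only, since then $g(\varpi)/\varpi\in1+\varpi B^+$.

3. Modules are left modules. Topological rings and modules are identified with the associated condensed objects. Hom complexes are totalized with products.

\section{Brief reminders on solid modules and Iwasawa algebras}\label{sec:reminders}

\subsection{Solid modules}

A solid $B$-module is a module over Andreychev's analytic ring $B_\bs=(B,B^+)_\bs$ \cite[Theorems 3.27--3.28]{An21}. These modules are stable under limits, colimits and extensions. For a set $J$ put $B\{J\}=(\prod_JB^+)[1/\varpi]$.

If $S$ is profinite, then $\ZZ_\bs[S]\cong\ZZ^J$ for some $J$, and $B_\bs[S]=\varinjlim_M\prod_JM$. Here $M\subset B$ runs over the quasi-finitely generated modules over finitely generated subrings of $B^+$. Every such $M$ is bounded, and every $\varpi^{-k}B^+$ is such an $M$ because $B^+/\varpi$ is finitely generated. Thus $B_\bs[S]=B\{J\}$, as observed in \cite{Po25}. We use the following standard facts.

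\begin{enumerate}
\item[(S1)] The derived solid tensor product of $\ZZ^I$ and $\ZZ^J$ is $\ZZ^{I\times J}$. For a solid $B$-module $W$, the complex $\RHom_B(B\{J\},W)=\RHom_\ZZ(\ZZ^J,W)$ is a solid module in degree $0$. (\cite[Lectures V--VII]{CS19} and the formula above.)

\item[(S2)] A condensed $B$-module $W$ is solid if and only if it is a solid abelian group and $1-qb$ is invertible on $\Hom_\ZZ(\ZZ[[q]],W)$ for every $b\in B^+$. (\cite[Proposition 3.32]{An21} and \cite[Lecture VIII]{CS19}.)

\item[(S3)] Over any condensed ring, if $N$ is bounded above and $\RHom(N,H^n(C))=0$ for all $n$, then $\RHom(N,C)=0$. (Use the hypercohomology spectral sequence for $\tau^{\ge-n}C$, and $C=\mathrm{R}\varprojlim_n\tau^{\ge-n}C$.)
\end{enumerate}

\subsection{Iwasawa algebras}\label{subsec:iwasawa}

Let $g_1,\dots,g_d$ be an ordered basis of $G_0$. For $n\in\ZZ_{\ge0}^d$ put $\mathbf c^n=(g_1-1)^{n_1}\cdots(g_d-1)^{n_d}$ and $|n|=\sum n_i$. Let $\mathfrak m$ be the maximal ideal of $\ZZ_p[[G_0]]$. By \cite[Chapter 7]{DDMS}, we have $\ZZ_p[[G_0]]=\prod_n\ZZ_p\mathbf c^n$ and
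$$\mathfrak m^k=\Big\{\sum a_n\mathbf c^n:\val_p(a_n)+|n|\ge k\text{ for all }n\Big\}.$$
The associated graded ring is noetherian, its quotient by the central symbol of $p$ being a polynomial ring in $d$ variables over $\FF_p$.

Put $A=\ZZ_p[[G]]$ and $\fa=\ker(A\to\FF_p[G/G_0])=A\mathfrak m=\mathfrak mA$. Let $(e_i)_{i\in I}$ be the family of elements $\gamma\mathbf c^n$, where $\gamma$ runs over representatives of $G/G_0$ including $1$, and put $|i|=|n|$. Then $A=\prod_I\ZZ_pe_i$ and
\begin{equation}\label{eq:filtration}
\fa^k=\Big\{\sum a_ie_i:\val_p(a_i)+|i|\ge k\text{ for all }i\Big\}.
\end{equation}
The ring $\gr_\fa A$ is finite over $\gr_{\mathfrak m}\ZZ_p[[G_0]]$, hence noetherian, and so $A$ is noetherian too.

Fix any resolution $P_\bullet\to\ZZ_p$ by finite free $A$-modules, possibly of infinite length, which starts with the augmentation $P_0=A\to\ZZ_p$. Since $A=\ZZ_{p,\bs}[G]$, solid $\ZZ_p$-modules with a $G$-action are the same as solid $A$-modules. For a complex $W$ of these, $\RG(G,W)=\Hom_A(P_\bullet,W)$.

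For the group $G_0$ there is such a resolution of finite length \cite[V.2.2]{La65}. We use this only for the assertion about $C^\la$ in Theorem \ref{thm:cohomology}.

\section{Distributions in mixed characteristic}\label{sec:distributions}

From now on $s$ is a real number with $0\le s<1$.

\subsection{Weighted modules and bounded maps}

\begin{definition}
A \emph{weighted module} is a product $X=\prod_i\ZZ_pe_i$ together with weights $|i|\in\ZZ_{\ge0}$, each weight occurring finitely often. For $k\in\ZZ$, define $F^kX$ by the right hand side of \eqref{eq:filtration}. A $\ZZ_p$-linear map $f:X\to Y$ of weighted modules is \emph{bounded} if there is an integer $\ell\ge0$ with $f(F^kX)\subset F^{k-\ell}Y$ for all $k$.
\end{definition}

Bounded maps are continuous, and are stable under sums and composition. Finite free $A$-modules are weighted, and $A$-linear maps between them are bounded.

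For a formal sum $x=\sum b_ie_i$ with $b_i\in B$, and for $0\le t\le1$, put
$$w_t(x)=\inf_i\,(\val(b_i)+t|i|).$$
Because $p\in\varpi B^+$ and $t\le1$, we have
\begin{equation}\label{eq:basic}
w_t(bx)\ge\val(b)+tk\qquad(b\in B,\ x\in F^kX).
\end{equation}

\begin{definition}
Let
$$\DD_s^+(X)=\{x:w_s(x)\ge0\}=\prod_i\varpi^{-\floor{s|i|}}B^+e_i,$$
with the product topology. Let $\DD_s(X)$ be the solid $B$-module $\varinjlim_k\varpi^{-k}\DD_s^+(X)$.
\end{definition}

A map $\DD_s(X)\to\DD_s(Y)$ is called continuous if it sends each $\varpi^{-k}\DD^+_s(X)$ continuously to some $\varpi^{-l}\DD^+_s(Y)$, and similarly for maps of several variables. Such maps are maps of condensed sets. By density, identities between them can be checked on finite sums $\sum b_ie_i$.

\begin{lemma}\label{lem:extension}
A bounded map $f:X\to Y$ extends uniquely to a continuous $B$-linear map $\DD_s(X)\to\DD_s(Y)$. Thus $\DD_s$ is an additive functor on weighted modules and bounded maps.
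\end{lemma}

\begin{proof}
Let $x=\sum b_ie_i\in\DD_s^+(X)$, so that $\val(b_i)\ge-s|i|$. As $f(e_i)\in F^{|i|-\ell}Y$, the inequality \eqref{eq:basic} for $t=s$ and $t=1$ gives
$$w_s(b_if(e_i))\ge-\ell,\qquad w_1(b_if(e_i))\ge(1-s)|i|-\ell.$$
By the first bound, the terms of $\sum b_if(e_i)$ lie in $\varpi^{-\ell}\DD_s^+(Y)$. By the second, each coordinate of this series converges, uniformly in $x$. This gives the extension. Uniqueness follows from density, and functoriality from uniqueness.
\end{proof}

We denote the extension again by $f$. Taking $f=\mathrm{id}$ and $\ell=0$ shows that $\DD_s^+(X)$ depends only on the filtration of $X$, and not on the basis.

\subsection{Twisted distribution algebras}\label{subsec:twisted}

Write $\DD_s(G)=\DD_s(A)$. For $s=0$ this is $B_\bs[G]$, and $\Lambda$ is by definition this module with the continuous multiplication given by $bg\cdot b'g'=b\,g(b')\,gg'$. For $s=1/(p^h(p-1))$ it is the module $\DD=\bigoplus_\gamma\gamma\DD_s(G_0)$ of \cite[\S4]{Po25}. Since $e_i\in\ZZ[G]$, identities between continuous multiadditive maps on $\DD_s(G)$ can be checked on the elements $bg$ with $b\in B$ and $g\in G$.

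\begin{lemma}\label{lem:ring}
The multiplication of $\Lambda$ extends uniquely to a continuous ring structure on $\DD_s(G)$, and $w_s(xy)\ge w_s(x)+w_s(y)$. The action of $\Lambda$ on $B$ extends to $\DD_s(G)$.
\end{lemma}

\begin{proof}
In $\Lambda$ we have
$$g\cdot be_j=g(b)\,ge_j,\qquad(g-1)\cdot be_j=g(b)\,(g-1)e_j+(g(b)-b)e_j.$$
By \eqref{eq:action} and \eqref{eq:basic}, it follows that $w_t(gy)\ge w_t(y)$ for $g\in G$, and that $w_t((g-1)y)\ge w_t(y)+t$ for $g\in G_0$. This holds first for $y=be_j$, and then for all $y\in\Lambda$ by continuity. Since $e_i=\gamma\mathbf c^n$, we obtain
$$w_t(be_i\cdot b'e_j)\ge w_t(be_i)+w_t(b'e_j)\qquad(0\le t\le1).$$
Let $x=\sum b_ie_i$ and $y=\sum b'_je_j$ satisfy $w_s(x)\ge k$ and $w_s(y)\ge l$. The term $b_ie_i\cdot b'_je_j$ has $w_s\ge k+l$ and $w_1\ge k+l+(1-s)(|i|+|j|)$. As in Lemma \ref{lem:extension}, the sum of these terms converges uniformly and defines $xy$. The ring axioms follow by density.

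The augmentation $A\to\ZZ_p$ is bounded, so it extends to $\varepsilon:\DD_s(G)\to B$. The identity $\varepsilon(xy)=\varepsilon(x\,\varepsilon(y))$ holds on the elements $bg$, hence everywhere. So $(x,b)\mapsto\varepsilon(xb)$ is an action on $B$.
\end{proof}

In the rest of the article we write $R=\DD_s(G)$ and $R^+=\DD_s^+(A)$. By the lemma, $R^+$ is a topological ring, and right multiplication by $\varpi^k$ is a homeomorphism
\begin{equation}\label{eq:normal}
R^+\xrightarrow{\ \sim\ }\varpi^kR^+\qquad(k\in\ZZ).
\end{equation}

\subsection{Solid modules over distribution algebras}

A condensed $R$-module is \emph{solid} if it is solid over $B$. For a set $J$ put $R\{J\}=\varinjlim_k\prod_J\varpi^{-k}R^+$. The next lemma provides the induced analytic ring structure on $R$, which \cite{Po25} takes from the general theory. We include a proof because $B$ need not be central.

\begin{lemma}\label{lem:solid}
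1. If $W$ is a solid $B$-module, then $W^\flat=\Hom_B(R,W)$, with the action $(rf)(x)=f(xr)$, is a solid $R$-module.

2. Let $V$ be a complex of $R$-modules with solid cohomology. Then $R\otimes_\ZZ\ZZ^J\to R\{J\}$ induces isomorphisms on $\RHom_B(-,V)$ and on $\RHom_R(-,V)$.
\end{lemma}

\begin{proof}
Let $N$ be the cone of $R\otimes_\ZZ\ZZ^J\to R\{J\}$. As $B$-modules, $R\cong B\{I\}$ and $R\{J\}\cong B\{I\times J\}$. So (S1) gives $\RHom_B(N,W)=0$ for every solid $B$-module $W$.

In particular $\Hom_\ZZ(\ZZ[[q]],W^\flat)=\Hom_B(R^+[[q]][1/\varpi],W)$. For $b\in B^+$, the operator $1-qb$ on this group is induced by right multiplication by the unit $1-qb$ of $R^+[[q]]$. Now (S2) proves 1.

By adjunction, $\RHom_R(N,W^\flat)=\RHom_B(N,W)=0$. A solid $R$-module $V$ embeds in $V^\flat$, so by 1 it has a right resolution by modules of the form $W^\flat$. Hence $\RHom_R(N,V)=0$. Both vanishing statements pass to complexes by (S3).
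\end{proof}

By part 2, the modules $R\{J\}$ make $R$ an analytic ring. So by \cite[Proposition 7.5]{CS19}, $D(R)$ is the full subcategory of the derived category of condensed $R$-modules formed by the complexes with solid cohomology. The $R\{J\}$ are compact projective generators of the solid $R$-modules. They are also projective as solid $B$-modules.

\section{Structural results}\label{sec:structural}

\subsection{The resolution of the diagonal}

The following is the usual Artin--Rees argument.

\begin{lemma}\label{lem:lifting}
Let $\partial:Y'\to Y$ be a linear map of finite free $A$-modules. Let $X$ be a weighted module and $f:X\to Y$ a bounded map with image in $Z=\partial(Y')$. Then $f=\partial\sigma$ for a bounded map $\sigma:X\to Y'$.
\end{lemma}

\begin{proof}
Filter $Z$ by the $Z\cap F^kY$. As $\gr_\fa A$ is noetherian, $\gr Z\subset\gr Y$ is generated by the symbols of finitely many elements $\partial(y_\nu)$, all of degree at most some $\ell$. So for $z\in Z\cap F^kY$ there are $a_\nu\in F^{k-\ell}A$ with $z-\partial(\sum a_\nu y_\nu)\in Z\cap F^{k+1}Y$. Iterating and summing, we find
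$$Z\cap F^kY\subset\partial(F^{k-\ell}Y')\quad\text{for all }k.$$
Let $(x_i)$ be the basis of $X$, and choose $\ell'$ with $f(x_i)\in F^{|i|-\ell'}Y$ for all $i$. Lift $f(x_i)$ to $\sigma(x_i)\in F^{|i|-\ell'-\ell}Y'$, and put $\sigma(\sum a_ix_i)=\sum a_i\sigma(x_i)$.
\end{proof}

Let $K=G\times G^{\op}$, with multiplication $(x,y)(x',y')=(xx',y'y)$. It acts on $B$ through the first factor. Everything above applies to $K$ and its subgroup $G_0\times G_0^{\op}$.

The analogue of $\fa$ in $\ZZ_p[[K]]=A\widehat\otimes A^{\op}$ is $\fa\widehat\otimes A+A\widehat\otimes\fa$, whose $k$-th power is $\sum_{m+n=k}\fa^m\widehat\otimes\fa^n$. So we may use the basis $e_i\otimes e_j$, with weights $|i|+|j|$. Consider the maps
$$\mu(x,y)=xy,\qquad\iota(y)=(1,y),\qquad\delta(g)=(g,g^{-1}).$$
The first two induce bounded maps between $\ZZ_p[[K]]$ and $A$, because $\mu(e_i\otimes e_j)=e_ie_j\in\fa^{|i|+|j|}$ and $\iota(e_j)=1\otimes e_j$. The third is a homomorphism $G\to K$, through which we regard $\ZZ_p[[K]]$ as a right $A$-module.

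\begin{proposition}\label{prop:contraction}
The augmented complex
$$X_\bullet=\big[\ \ZZ_p[[K]]\otimes_AP_\bullet\xrightarrow{\ \mu\ }A\to0\ \big]$$
has bounded differentials and a contracting homotopy consisting of bounded maps.
\end{proposition}

\begin{proof}
Place $A$ in degree $-1$. The differentials other than $\mu$ are linear maps of finite free $\ZZ_p[[K]]$-modules, hence bounded.

We have $(x,y)\delta(g)=(xg,g^{-1}y)$. So the homeomorphism $(x,y)\mapsto(xy,x)$ turns $\mu$ into the first projection, and the right action of $G$ into translation on the second factor. It therefore identifies $X_\bullet$ with the product of $I$ copies of $[P_\bullet\to\ZZ_p\to0]$. Thus $X_\bullet$ is exact.

We construct the homotopy $\sigma_n:X_n\to X_{n+1}$ inductively, starting with $\sigma_{-1}=\iota$. Given $\sigma_{n-1}$, the bounded map $1-\sigma_{n-1}\partial_n$ takes values in $\ker\partial_n=\operatorname{im}\partial_{n+1}$. By Lemma \ref{lem:lifting} for the group $K$, it equals $\partial_{n+1}\sigma_n$ for a bounded $\sigma_n$.
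\end{proof}

\subsection{Morphisms as group cohomology}

We prove Theorem \ref{thm:formula} for $R=\DD_s(G)$ and all $0\le s<1$, which covers both $\Lambda$ and $\DD$. The group $G$ acts on $\Hom_B(M,V)$ by $(gf)(m)=gf(g^{-1}m)$, and $R$-linear maps are invariant. Resolving $M$ by sums of modules $R\{J\}$ gives the natural map of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Both sides turn colimits in $M$ into limits, so we may take $M=R\{J\}$. By Lemma \ref{lem:solid}, this case follows from the case $M=R$ by applying $\RHom_\ZZ(\ZZ^J,-)$. So we must show that for a complex $V$ of solid $R$-modules, the map
\begin{equation}\label{eq:goal}
V\to\Hom_A(P_\bullet,\Hom_B(R,V)),\qquad v\mapsto(r\mapsto rv),
\end{equation}
is a quasi-isomorphism.

Let $E=\DD_s(K)$. This ring is a left $R$-module through $x\mapsto(x,1)$ and a right $A$-module through $\delta$. Lemma \ref{lem:extension} gives $B$-linear maps $\iota:R\to E$ and $\mu:E\to R$ with $\mu\iota=1$. Checking on the elements $bg$ and $b'(x,y)$ shows that $\mu$ is $R$-linear.

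\emph{Step 1: $E$ is a projective solid $R$-module.} Consider the $R$-linear map
$$R\{I\}\to E,\qquad(r_j)_j\mapsto\sum_jr_j\,\varpi^{-\floor{s|j|}}(1\otimes e_j).$$
By \eqref{eq:normal}, it sends $\prod_IR^+$ homeomorphically onto $\prod_{i,j}\varpi^{-\floor{s|i|}-\floor{s|j|}}B^+(e_i\otimes e_j)$. This lattice lies between $\varpi E^+$ and $E^+=\{w_s\ge0\}$. So the map is an isomorphism.

\emph{Step 2: $\iota^*:\Hom_R(E,V)\to\Hom_B(R,V)$ is an $A$-linear isomorphism.} Identify $R$ with $B\{I\}$ by the basis $\varpi^{-\floor{s|j|}}e_j$, and $E$ with $R\{I\}$ by Step 1. Then $\iota$ becomes the natural map $B\{I\}\to R\{I\}$. By Lemma \ref{lem:solid} and (S1), $\iota^*$ becomes the identity of $\Hom_\ZZ(\ZZ^I,V)$. Next, for $g\in G$ and $r\in R$ we have
\begin{equation}\label{eq:equivariance}
\iota(r)\,\delta(g)=g\cdot\iota(g^{-1}r),
\end{equation}
since for $r=by$, with $b\in B$ and $y\in G$, both sides equal $b\,(g,g^{-1}y)$. This says that $\iota^*$ is $G$-equivariant, and hence $A$-linear.

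\emph{Step 3: contracting the complex.} Apply the additive functor $\DD_s$ to Proposition \ref{prop:contraction}. By uniqueness in Lemma \ref{lem:extension}, right multiplication by an element of $\ZZ_p[[K]]$ extends to right multiplication by the same element on $E$. We therefore obtain the complex
$$E\otimes_AP_\bullet\xrightarrow{\ \mu\ }R\to0,$$
together with a $B$-linear contraction. In particular it is exact as a complex of condensed modules. Its differentials are $R$-linear, it is bounded on the right, and its terms are projective by Step 1. So it is contractible over $R$ as well. We get a homotopy equivalence
\begin{align*}
V=\Hom_R(R,V)\xrightarrow{\ \mu^*\ }\Hom_R(E\otimes_AP_\bullet,V)&=\Hom_A(P_\bullet,\Hom_R(E,V))\\
&\cong\Hom_A(P_\bullet,\Hom_B(R,V)),
\end{align*}
where the last isomorphism is Step 2. Since $\mu\iota=1$, this is the map \eqref{eq:goal}.
\end{proof}

\subsection{Characterization of analytic representations}

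For $C\in D(\Lambda)$, right multiplication on $\DD$ makes $C_{\han}$ a complex of condensed $\DD$-modules, and $C_{\han}\to C$ is $\Lambda$-linear. Theorem \ref{thm:formula} for $\Lambda$ gives
$$C_{\han}=\Hom_A(P_\bullet,\Hom_B(\DD,C)),$$
compatibly with right multiplication. So $C_{\han}\in D(\DD)$, by part 1 of Lemma \ref{lem:solid}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. For $M,V\in D(\DD)$, consider
$$\RHom_\DD(M,V)\to\RHom_\Lambda(M,V)\to\RG(G,\RHom_B(M,V)).$$
By Theorem \ref{thm:formula}, the second map and the composite are isomorphisms. Hence so is the first, which proves full faithfulness. The counit $\DD\otimes^L_\Lambda M\to M$ of solid base change is then an isomorphism for all $M\in D(\DD)$, in particular for $M=\DD$. Taking $M=\DD$ in the first map also gives
\begin{equation}\label{eq:analytic}
\RHom_\Lambda(\DD,V)\xrightarrow{\ \sim\ }V\qquad(V\in D(\DD)).
\end{equation}

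2. An $h$-analytic module $V$ is isomorphic to the $\DD$-module $V_{\han}$. The converse follows from \eqref{eq:analytic}.

3. If $C$ is $h$-analytic, then $C\cong C_{\han}$ comes from $D(\DD)$. If $C$ comes from $D(\DD)$, its cohomology modules are $h$-analytic by 2. Finally, suppose that all $H^n(C)$ are $h$-analytic. By 2 and \eqref{eq:analytic}, we have $\RHom_\Lambda(\DD/\Lambda,H^n(C))=0$ for all $n$. By (S3), $\RHom_\Lambda(\DD/\Lambda,C)=0$, and this complex is the fibre of $C_{\han}\to C$.
\end{proof}

\subsection{Comparison of cohomology}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
By Lemma \ref{lem:ring}, $B$ is a solid $\DD$-module. Full faithfulness and adjunction give
$$\RHom_\Lambda(B,C_{\han})=\RHom_\DD(B,C_{\han})=\RHom_\Lambda(B,C),$$
the composite being induced by $C_{\han}\to C$. This proves everything except the assertion about $C^\la$.

By Theorem \ref{thm:formula} we have $\RHom_\Lambda(B,-)=\RG(G,-)$. So it remains to show that $\RG(G,N)=0$, where $N$ is the cone of $C^\la\to C$. Since $\DD=\Lambda\otimes_{\DD_0(G_0)}\DD_s(G_0)$, the formation of $C_{\han}$ commutes with restriction to $G_0$. The case already proved, applied to $G_0$, gives $\RG(G_0,C_{\han})=\RG(G_0,C)$. The functor $\RG(G_0,-)$ commutes with filtered colimits, because it is computed by a finite free resolution of finite length. Thus $\RG(G_0,N)=0$, and so
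\[\RG(G,N)=\RG(G/G_0,\RG(G_0,N))=0.\qedhere\]
\end{proof}

For a solid $\Lambda$-module $V$, let $\mathrm R^j_\la(V)$ be the $j$-th cohomology of $(V[0])^\la$. The hypercohomology spectral sequence gives \cite[Corollaries 1.6 and 1.7]{Po25}:

\begin{corollary}
There is a spectral sequence
$$E_2^{i,j}=\mathrm{Ext}^i_\Lambda(B,\mathrm R^j_\la(V))\Longrightarrow\mathrm{Ext}^{i+j}_\Lambda(B,V).$$
If $\mathrm R^j_\la(V)=0$ for all $j\ge1$, then $H^i(G,V)=H^i(G,\mathrm R^0_\la(V))$ for all $i$.
\end{corollary}

\subsection{Two variants}

\begin{remark}
Porat also treats $h^+$-analytic representations, defined by the functor
$$C\mapsto\mathrm R\varprojlim_{h'>h}C_{h'\text{-}\mathrm{an}}=\RHom_\Lambda(\DD^{h^+},C),\qquad\DD^{h^+}=\varinjlim_{h'>h}\DD_{h'\text{-}\mathrm{an}}(G,B)'.$$
Part 2 of Lemma \ref{lem:solid}, the solidity of $C_{\han}$, the action on $B$ and the isomorphism \eqref{eq:analytic} all pass to the limit over $h'$. By adjunction, \eqref{eq:analytic} implies full faithfulness. The remaining arguments are unchanged, so Theorems \ref{thm:main} and \ref{thm:cohomology} hold for $\DD^{h^+}$.
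\end{remark}

\begin{remark}\label{rem:endpoint}
For $(p,h)=(2,0)$ we have $1/(p^h(p-1))=1$, and \eqref{eq:action} no longer ensures that $\DD$ is a ring. For example, let $B=\QQ_2\langle x\rangle$, and let a generator $g$ of $G=\ZZ_2$ act by $x\mapsto3x$. Then $2^{-n}(g-1)^n$ tends to $0$ in $\DD$, whereas $2^{-n}(g-1)^n\cdot x$ has constant term $x$ for every $n$.

Our theorems do hold at this endpoint if \eqref{eq:action} holds with $2$ in place of $1$, and in particular in the linear case. Give $\gamma\mathbf c^n$ the weight $2|n|$ and take $s=1/2$. On $\ZZ_2[[G_0]]$ this is Lazard's filtration for the $p$-valuation $\omega(g)=2+\max\{m:g\in G_0^{2^m}\}$. It is multiplicative and stable under automorphisms of $G_0$, its graded ring is noetherian, and $g-1\in F^2$ for $g\in G_0$ (\cite[III.2.3.3]{La65}, \cite[\S4]{ST03}). In Lemma \ref{lem:ring} we now get $w_t((g-1)y)\ge w_t(y)+2t$. All proofs then apply with $F^kA$ in place of $\fa^k$.
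\end{remark}

\end{document}
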